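# Exact String Junctions in Non-Commutative Super Yang-Mills Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct 1/4 BPS solitons of $\mathcal N=4$ non-commutative $U(N)$ super Yang-Mills theory at finite non-commutativity $\theta$. Over every monopole given by Nahm data, and for arbitrary expectation values of the second scalar, we solve the non-commutative Gauss law exactly. The solution is unique and has finite energy, and its charges and mass do not depend on $\theta$. Fermion zero modes give a gauge invariant picture of the junction: it is the ordinary junction sheared by $x_i\to x_i-\theta_iY$. For $U(3)$ we obtain an exact family with the charges and geometry of the first-order solution of Hata and Moriyama. Their unexplained parameter opens a loop in the junction at no cost in energy.

## 1 Introduction

D3-branes in a constant Neveu-Schwarz $B$-field are described at low energies by non-commutative Yang-Mills theory [1]. The $B$-field pulls on the endpoint of a D-string, so strings and string junctions suspended between the branes should tilt [2]. The solitons of the gauge theory allow this prediction to be tested.

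For monopoles the test is well advanced. The $U(2)$ solution was found to first order in $\theta$ in [3, 4] and to second order in [5]. Bak [4] derived the deformed Nahm equation, from which Gross and Nekrasov obtained exact solutions [6] (see also [7]).

Less is known about junctions, for which one must also solve the Gauss law for a second scalar $X$. Hata and Moriyama [8] did so to first order in $\theta$, starting from the spherically symmetric $SU(3)$ dyon of [9], and found the tilt in the asymptotic eigenvalues of the scalars. The same configuration was studied in commutative variables in [10]. Exact dyonic strings of infinite length appear in [11], and an all-order statement confined to the neighborhood of a half-axis appears in [12]. We know of no finite-energy junction beyond first order.

Ref. [8] also left two questions open. Its solution has a parameter $z$, and a junction picture was found only for $z=-1/4$. Moreover, it was unclear whether the scalars $X$ and $Y$ can be diagonalized together.

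In this paper we remove the expansion in $\theta$, the spherical symmetry and the restriction to $U(3)$. We show the following.

1. For any $U(N)$ Nahm data and any asymptotic values of $X$, eq. (4.3) is the unique finite-energy solution of the Gauss law.
2. Its charges (5.2) and mass (5.4) are exactly independent of $\theta$.
3. The tilt is exactly linear in $\theta$, eq. (6.1).
4. In the $U(3)$ case, $z$ measures the size of an internal face of the junction, and $X$ and $Y$ are simultaneously diagonal up to terms exponentially small in the distance.

Several ingredients are borrowed. The ansatz for $X$ comes from instanton theory [13]. It was adapted to ordinary 1/4 BPS dyons by Lee and Yi [14], and has been used for non-commutative dyonic instantons [15]. Houghton and Lee [16] obtained the $\theta=0$ mass formula by relying on the isometry between the monopole and Nahm moduli spaces. We derive it at finite $\theta$ without that input, from a sum rule which extends the Corrigan-Goddard reciprocity [17] to the second scalar.

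Section 2 fixes the equations and section 3 sets up the monopole background. Section 4 solves the Gauss law and derives the sum rule, from which section 5 obtains the charges and the mass. Section 6 gives the junction picture and the $U(3)$ family, and section 7 is a summary. The large-distance estimates are proved in the appendix.

## 2 BPS equations at finite $\theta$

We take $\theta_i=\frac12\epsilon_{ijk}\theta_{jk}=\theta\delta_{i3}$ with $\theta>0$, so that $[x_1,x_2]=i\theta$. Fields are functions of $x_3$ with values in operators on the Fock space $\mathcal F$, and star products are operator products. The transverse derivatives are $\partial_1=(i/\theta)[x_2,\cdot\,]$ and $\partial_2=-(i/\theta)[x_1,\cdot\,]$. Integration is $\int d^3x=2\pi\theta\int dx_3\,\mathrm{Tr}_{\mathcal F}$, and we write
$$\langle O\rangle=\int d^3x\,\mathrm{Tr}\,O,\qquad \|O\|_2^2=\langle O^\dagger O\rangle. \tag{2.1}$$

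We call $O$ integrable if $\langle|O|\rangle<\infty$, and "bounded" will mean uniformly in $x_3$. The trace is cyclic on the product of an integrable and a bounded operator, and $\langle\partial O\rangle=0$ whenever $O$ and $\partial O$ are integrable. A hermitian field $Z$ *vanishes at infinity* if, for every $\varepsilon>0$, its spectral projector onto $|Z|>\varepsilon$ is integrable.

We use the conventions of [8], with $D_i=\partial_i-i[A_i,\cdot\,]$, and define $D_4=i[Y,\cdot\,]$. Static 1/4 BPS solutions have $A_0=-X$ and $E_i=D_iX$, and obey
$$B_i=D_iY, \tag{2.2}$$
$$D_\mu D_\mu X\equiv D_iD_iX-[Y,[Y,X]]=0. \tag{2.3}$$
These are the monopole equation and the Gauss law. On their solutions the energy is
$$E=\|D_\mu X\|_2^2+\|D_iY\|_2^2, \tag{2.4}$$
where a sum over the vector index is understood.

## 3 Non-commutative $U(N)$ monopole

The construction of the background is known [4, 6, 7]. We review it in the form needed later.

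Choose $Y_1<\dots<Y_N$ and integers $k_1,\dots,k_{N-1}\ge1$, and put $k_0=k_N=0$. Ordinary Nahm data [18] are hermitian $k_a\times k_a$ matrices $t_i(s)$ on $I_a=(Y_a,Y_{a+1})$ which obey $t_i'=i\epsilon_{ijk}t_jt_k$ and the following matching conditions.

(i) Suppose $m=|k_a-k_{a-1}|>0$. On the side of larger rank, $t_i$ has a *continuing* block, which is continuous across $Y_a$. It also has an $m\times m$ *terminating* block $J_i/(s-Y_a)+O(1)$, where $J_i$ is the irreducible representation of $su(2)$. The off-diagonal blocks are $O(|s-Y_a|^{(m-1)/2})$.

(ii) Suppose $k_a=k_{a-1}$. Then all components are continuing, and there is a vector $\lambda_a\in\mathbb C^2\otimes\mathbb C^{k_a}$ with
$$\lambda_a\lambda_a^\dagger=1\otimes\Lambda_a+\sigma_i\otimes\big(t_i(Y_a+)-t_i(Y_a-)\big). \tag{3.1}$$
This also defines the matrix $\Lambda_a\geq0$.

Let $W$ be the space of $\mathbb C^{k_a}\otimes\mathcal F$-valued functions $f$ with $f'$ and $x_if$ square integrable, whose continuing components are continuous and whose terminating components vanish at the $Y_a$. Let $V$ be the space of $L^2$ spinor functions, together with one copy of $\mathcal F$ for each point of type (ii). We denote the inclusion of the functions into $V$ by $b$. The operator $s$ acts on the extra copies of $\mathcal F$ as $Y_a$.

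Define $\Delta:W\otimes\mathbb C^2\to V$ by
$$\Delta f=\big(Qf,\ \lambda_a^\dagger f(Y_a)\big),\qquad Q=\partial_s+\sigma_i(T_i-x_i),\qquad T_i=t_i-\theta_is. \tag{3.2}$$
The combination $T_i-x_i$ obeys the Nahm equation, because the shift $-\theta_is$ compensates for $[x_1,x_2]$. Together with the matching conditions, this removes all Pauli matrices from
$$S\equiv\Delta^\dagger\Delta=-\partial_s^2+(T_i-x_i)^2+\sum_a\Lambda_a\delta(s-Y_a). \tag{3.3}$$
Hardy's inequality gives $\|t_if\|\le c\|f'\|$ on $W$. Hence $S$ is comparable with $-\partial_s^2+x_ix_i$ as a quadratic form, and $G=S^{-1}$ is bounded. We set
$$P=1-\Delta G\Delta^\dagger,\qquad \psi=PbG. \tag{3.4}$$

Here $P$ projects onto $\ker\Delta^\dagger$, and at large $r$ it reduces to the rank $N$ projector of the ordinary construction. As usual, one chooses an isometry $\Psi$ of $\mathcal F\otimes\mathbb C^N$ onto this kernel and puts $A_i=i\Psi^\dagger\partial_i\Psi$ and $Y=\Psi^\dagger s\Psi$. Nothing below depends on this choice of gauge, so we identify an adjoint field $O$ with $\Psi O\Psi^\dagger$. Then
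$$Y=PsP,\qquad D_\mu O=P(\partial_\mu O)P,\qquad \partial_4\equiv i[s,\cdot\,].$$

Introduce $e_\mu=(\sigma_i,i)$ and $\bar e_\mu=e_\mu^\dagger$, and write $Q=e_\mu Q_\mu$. With $\mathrm{tr}_2$ denoting the spinor trace, we have
$$e_\mu M\bar e_\mu=\bar e_\mu Me_\mu=2\,\mathrm{tr}_2M,\qquad e_\mu Q^\dagger e_\mu=-2Q.$$
From $\partial_\mu\Delta=-be_\mu$ we obtain
$$\partial_\mu G=2GQ_\mu G,\qquad \partial_\mu P=\psi e_\mu\Delta^\dagger+\Delta\bar e_\mu\psi^\dagger. \tag{3.5}$$
All manipulations in this paper preserve the order of the factors, apart from those justified by the rules of section 2.

Eq. (3.5) gives $F_{ij}=iP[\partial_iP,\partial_jP]P=-2\epsilon_{ijk}\psi\sigma_kb^\dagger P$. Using $\Delta^\dagger sP=-b^\dagger P$, it also gives $D_kY=-2\psi\sigma_kb^\dagger P$. Thus (2.2) holds. Two further consequences of (3.5) are
$$P(\partial_\mu\psi)e_\mu=\psi\big(e_\mu Q^\dagger e_\mu+2Q\big)G=0, \tag{3.6}$$
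$$\partial_\mu\partial_\mu G=-8G(1-Q_\mu GQ_\mu)G=-4\,\mathrm{tr}_2\,\psi^\dagger\psi. \tag{3.7}$$
Eq. (3.6) says that, for $s\in I_a$, the $k_a$ columns of $\psi(s)=PbG(\cdot,s)$ are zero modes of a fundamental fermion with mass term $Y-s$.

We need two estimates, both proved in the appendix.

**(a)** Let $w(s)$ be smooth and supported in the interior of an interval. Then $Pbw$, $\psi w$ and their derivatives are integrable, even after multiplication on the right by polynomials in $x_i$ and $\partial_s$.

**(b)** For interior $s$,
$$G(s,s)=\frac1{2r}+\frac{x_iT_i(s)}{2r^3}+O(r^{-3}).$$

Take the diagonal kernel of (3.7), on which $\partial_4$ vanishes, and integrate it against $1$ and against $x_i$. By (b), the surface terms give
$$\int d^3x\,\mathrm{tr}_2\,\psi(s)^\dagger\psi(s)=\frac\pi2,\qquad \int d^3x\,x_i\,\mathrm{tr}_2\,\psi(s)^\dagger\psi(s)=\frac\pi2\,T_i(s). \tag{3.8}$$
These are $k_a\times k_a$ matrix equations.

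## 4 Exact solution of the Gauss law

Choose real numbers $X_1,\dots,X_N$, so that the D3-branes lie at $(X_a,Y_a)$. We say that a hermitian matrix function $p(s)$ with $p'\in L^2$ *has boundary values* $X_a$ if the following hold:

- its continuing block is continuous at each $Y_a$;
- at a point of type (i), its terminating block tends to $X_a\cdot1$ and its off-diagonal blocks tend to zero.

We let $p$ act as $X_a$ on the extra components of $V$. Such a $p$ preserves $W$.

By Hardy's inequality, the functional
$$\mathcal N[p]=\int ds\,\mathrm{tr}\big(p'^2-[t_i,p]^2\big)+2\sum_{\rm (ii)}\mathrm{tr}\,\Lambda_a\big(p(Y_a)-X_a\big)^2 \tag{4.1}$$
is finite on this class. It is positive, and it is coercive on functions with zero boundary values. It therefore has a unique minimum, which is characterized by the weak equation
$$Lp\equiv-p''+[t_i,[t_i,p]]+\sum_{\rm (ii)}\delta(s-Y_a)\{\Lambda_a,p-X_a\}=0. \tag{4.2}$$
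This is the equation of [14, 16], and it does not contain $\theta$. We claim that the Gauss law is solved by
$$X=PpP. \tag{4.3}$$

To see this, first let $p$ be any function of the class and define $\Gamma=p\Delta-\Delta p$. Explicitly,
$$\Gamma f=\Big(\big(-p'+\sigma_i[p,t_i]\big)f,\ \lambda_a^\dagger\big(X_a-p(Y_a)\big)f(Y_a)\Big), \tag{4.4}$$
so that $\partial_\mu\Gamma=0$. We have $\Delta^\dagger\Gamma+\Gamma^\dagger\Delta=2\Delta^\dagger p\Delta-\{p,S\}$ and
$$\tfrac12\mathrm{tr}_2\,\Delta^\dagger p\Delta=-\partial_sp\,\partial_s+(T_i-x_i)\,p\,(T_i-x_i)+\sum_aX_a\Lambda_a\delta(s-Y_a).$$
Since $x_i$ and $\theta_is$ commute with $p$, comparison with (3.3) gives, as forms on $W$,
$$\mathrm{tr}_2\big(\Delta^\dagger\Gamma+\Gamma^\dagger\Delta\big)=-2Lp,\qquad \Delta^\dagger\Gamma-\Gamma^\dagger\Delta=[p,S]. \tag{4.5}$$

From (3.5) and $\Delta^\dagger pP=\Gamma^\dagger P$ we find
$$D_\mu(PpP)=\psi e_\mu\Gamma^\dagger P+P\Gamma\bar e_\mu\psi^\dagger. \tag{4.6}$$
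Now apply $D_\mu$ again. The terms in which it acts on $\psi$ or $\psi^\dagger$ vanish by (3.6). The remaining terms are $\psi e_\mu\Gamma^\dagger\Delta\bar e_\mu\psi^\dagger$ and its conjugate, and so
$$D_\mu D_\mu(PpP)=-4\,\psi\,(Lp)\,\psi^\dagger. \tag{4.7}$$
Hence (4.3) solves (2.3) exactly when $p$ is the minimizer. The choice $p=s$, for which $X_a=Y_a$, gives back $Y$.

Next we derive the sum rule which recovers $p$ from $X$. Using $\psi^\dagger\Delta=0$ and $GQ^\dagger G=\frac12\bar e_\mu\partial_\mu G$, we have
$$\mathrm{tr}_2\,\psi^\dagger X\psi=\mathrm{tr}_2(\psi^\dagger b)\,pG-\tfrac12\mathrm{tr}_2\big(\bar e_\mu\psi^\dagger\Gamma\big)\partial_\mu G. \tag{4.8}$$
Differentiating $\psi^\dagger=\psi^\dagger P$ and using (3.5) and (3.6) gives
$$\bar e_\mu\partial_\mu\psi^\dagger=2(\mathrm{tr}_2\,\psi^\dagger\psi)\,\Delta^\dagger.$$
When $Lp=0$, eq. (4.5) gives $\mathrm{tr}_2\,\Delta^\dagger\Gamma=[p,S]$. Since $\psi^\dagger\psi S=\psi^\dagger b$, it follows that
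$$\tfrac12\mathrm{tr}_2\big(\bar e_\mu\partial_\mu\psi^\dagger\,\Gamma\big)G=(\mathrm{tr}_2\,\psi^\dagger\psi)\,p-\mathrm{tr}_2(\psi^\dagger b)\,pG.$$
Combining this with (4.8), we obtain the local identity
$$\mathrm{tr}_2\,\psi^\dagger X\psi=(\mathrm{tr}_2\,\psi^\dagger\psi)\,p-\tfrac12\,\partial_\mu\,\mathrm{tr}_2\big(\bar e_\mu\psi^\dagger\Gamma G\big). \tag{4.9}$$

Multiply (4.9) on the left by an arbitrary matrix $w(s)$ as in (a), and take $\langle\,\cdot\,\rangle$. The last term drops out, because $w\psi^\dagger$ and its derivatives are integrable while $\Gamma G$ and its derivatives are bounded. With (3.8), the result is
$$\int d^3x\,\mathrm{tr}_2\,\psi(s)^\dagger X\psi(s)=\frac\pi2\,p(s). \tag{4.10}$$

## 5 Charges and mass

Let $\phi_a(s)$ be a smooth scalar function which equals 1 near $Y_a$ and 0 near the other branes, and put $U_a=P\phi_aP$. For this function $\Gamma=-b\phi_a'$. By (a), the operator
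$$U_a-U_a^2=P(\phi_a-\phi_a^2)P+P\Gamma G\Gamma^\dagger P$$
is integrable, and so is $D_\mu U_a$. Thus $U_a$ is the asymptotic projector onto the $a$-th brane. A third estimate from the appendix is:

**(c)** If $h$ has zero boundary values, then $PhP$ vanishes at infinity.

Applied to $h=p-\sum_aX_a\phi_a$, it shows that $X$ approaches $\sum_aX_aU_a$, as required. In the same way $Y$ approaches $\sum_aY_aU_a$.

We normalize the charges as in [8], so that $(E_i,B_i)\sim(q^E_a,q^M_a)\,\hat x_i/2r^2$ on the $a$-th brane. The fluxes of $\mathrm{Tr}\,U_aE_i$ and $\mathrm{Tr}\,U_aB_i$, written as gauge invariant volume integrals by means of the field equations, are
$$2\pi q_a^E=\langle D_\mu U_a\,D_\mu X\rangle,\qquad 2\pi q_a^M=\langle D_\mu U_a\,D_\mu Y\rangle. \tag{5.1}$$

Eq. (4.7) gives $D_\mu D_\mu U_a=4\psi\phi_a''\psi^\dagger$. We may integrate by parts because of (a), and (4.10) then yields
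$$2\pi q_a^E=-4\langle\phi_a''\,\psi^\dagger X\psi\rangle=-2\pi\int ds\,\phi_a''\,\mathrm{tr}\,p.$$
By (4.2), $\mathrm{tr}\,p'$ is a constant $\kappa_a$ on $I_a$. Setting $\kappa_0=\kappa_N=0$, we find
$$q_a^E=\kappa_{a-1}-\kappa_a,\qquad q_a^M=k_{a-1}-k_a. \tag{5.2}$$

Next we show that the energy is finite. By (4.6),
$$\|D_\mu X\|_2^2\le4\|\psi e_\mu\Gamma^\dagger\|_2^2=8\big\langle\Gamma\,(\mathrm{tr}_2\,\psi^\dagger\psi)\,\Gamma^\dagger\big\rangle\le8\pi\,\mathcal N[p]. \tag{5.3}$$
The last step uses (3.8) and (4.4). At a point of type (ii), $\psi(s)$ is continuous in $s$, so Fatou's lemma bounds its norm by the value in (3.8). The same estimate applies to $Y$.

To evaluate the energy we need an orthogonality relation. Suppose that $Z$ is bounded, vanishes at infinity and has $\|D_\mu Z\|_2<\infty$. Then $\langle D_\mu Z\,D_\mu X\rangle=0$.

To prove it, take $g\in C_c^\infty(\mathbb R)$ with $g(v)=v$ for $|v|\le1$, and put $g_\varepsilon(v)=\varepsilon g(v/\varepsilon)$. Write $g_\varepsilon(Z)$ as a Fourier integral of $e^{ikZ}$. Duhamel's formula then gives
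$$\|D_\mu g_\varepsilon(Z)\|_2\le c\,\|D_\mu Z\|_2,$$
where $c=\int dk\,|k\hat g(k)|$ is independent of $\varepsilon$. The field $Z-g_\varepsilon(Z)$ is integrable, so integration by parts and (2.3) give
$$\langle D_\mu Z\,D_\mu X\rangle=\langle D_\mu g_\varepsilon(Z)\,D_\mu X\rangle.$$
As $\varepsilon\to0$, the field $g_\varepsilon(Z)$ tends to zero uniformly while its derivative stays bounded in $\|\cdot\|_2$. The derivative therefore tends weakly to zero, and the relation follows.

Taking $Z=X-\sum_aX_aU_a$ gives $\|D_\mu X\|_2^2=2\pi\sum_aX_aq_a^E$, and similarly for $Y$. Testing (4.2) against $p-\sum_aX_a\phi_a$ gives $\mathcal N[p]=\sum_aX_aq_a^E$. Hence the mass is
$$E=2\pi\sum_a\big(X_aq_a^E+Y_aq_a^M\big)=2\pi\Big(\mathcal N[p]+\sum_ak_a(Y_{a+1}-Y_a)\Big). \tag{5.4}$$
Neither (5.2) nor (5.4) contains $\theta$.

The same argument gives uniqueness. Let $\tilde X$ be another finite-energy solution in the same background, bounded together with its first two derivatives, such that $Z=\tilde X-X$ vanishes at infinity. The orthogonality relation holds for both $X$ and $\tilde X$, so $D_\mu Z=0$. The spectrum of $Z$ is then independent of $x_3$. Since $Z$ vanishes at infinity, this forces $Z=0$.

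## 6 Non-commutative string junction

### 6.1 The exact tilt

The bilinears in (3.8) and (4.10) are gauge invariant. They state that, in the zero modes at height $Y=s$, the matrices of $X$ and $x_i$ are
$$X=p(s),\qquad x_i=t_i(s)-\theta_is. \tag{6.1}$$
We take this as the position of the $k_a$ strings which cross that height. Since $p$ and $t_i$ do not depend on $\theta$, the non-commutative junction is the ordinary one sheared by $x_i\to x_i-\theta_iY$. To first order this is the tilt found in [8].

On each interval $\mathrm{tr}\,t_i$ is constant and $\mathrm{tr}\,p$ is linear. The center of mass of the strings therefore follows a straight segment in the $(X,Y,x_i)$ space, with direction
$$(\kappa_a,\ k_a,\ -k_a\theta_i).$$
By (5.2), the strings on this segment carry total charge $(\kappa_a,k_a)$. The direction is thus the tension vector expected from force balance [2, 8], with no correction at any $\theta$.

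### 6.2 The $U(3)$ junction

Take $Y_a=(-C,0,C)$ and $k_1=k_2=2$. As in [8], we parametrize
$$X_1=-\big(\alpha+\tfrac43\beta\big)C,\qquad X_2=\tfrac83\beta C,\qquad X_3=\big(\alpha-\tfrac43\beta\big)C.$$
Let $\tau_i$ be Pauli matrices acting on the Nahm index. Let $d$ be a real parameter, and put $u=C-|s|$ and $\eta=dC$. We glue two copies of the well-known hyperbolic solution of the Nahm equation:
$$t_{1,2}=-\mathrm{sgn}(s)\,\frac{d}{2\sinh du}\,\tau_{1,2},\qquad t_3=\mathrm{sgn}(s)\,\frac d2\,\big(1-\tau_3\coth du\big). \tag{6.2}$$
At $d=0$ these are the data of the spherically symmetric monopole used in [8, 9].

Condition (3.1) holds with $\Lambda=d(\coth\eta-\tau_3)$. Indeed, in the basis $|\sigma_3\tau_3\rangle$, its right-hand side annihilates $|{\uparrow\uparrow}\rangle$ and $|{\downarrow\downarrow}\rangle$. On the other two states it equals
$$\frac{2d}{\sinh\eta}\begin{pmatrix}e^\eta&-1\\-1&e^{-\eta}\end{pmatrix},$$
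which is non-negative and of rank one.

With $H(\xi)=\xi\coth\xi-1$, the solution of (4.2) is
$$p(s)=\tfrac23\beta C+\alpha s-2\beta|s|-\frac{2\beta}{d}\,H(du)\,\tau_3. \tag{6.3}$$
It has the required values at $s=\pm C$, and it solves the equation for $s\neq0$ because $H''=2H/\sinh^2\xi$. At $s=0$ we must check that
$$p'(0+)-p'(0-)=\{\Lambda,\ p(0)-X_2\}.$$
The left-hand side is $-4\beta+4\beta H'(\eta)\tau_3$. With $\ell=\coth\eta-1/\eta$, the right-hand side is $-4\beta\eta(\coth\eta-\tau_3)(1+\ell\tau_3)$. The two agree, since $\eta(\coth\eta-\ell)=1$ and $\eta(1-\ell\coth\eta)=H'(\eta)$.

Eqs. (5.2) and (5.4) now give, for all $\theta$ and all $d$,
$$q^E=(-2\alpha-4\beta,\ 8\beta,\ 2\alpha-4\beta),\qquad q^M=(-2,\ 0,\ 2),\qquad E=8\pi C\,(1+\alpha^2+8\beta^2). \tag{6.4}$$
For $d=0$, eq. (6.1) describes two straight double strings. They end at $x_i=\pm C\theta_i$ and meet at $(X,Y,x_i)=(2\beta C/3,0,0)$. The charges, endpoints and junction point are those found at first order in [8] for $z=-1/4$. We see that they are exact.

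For $d\neq0$, the center of mass lies at $x_3=\frac d2\,\mathrm{sgn}(s)-\theta s$. Matching this with the D-string positions of [8] identifies
$$d=\big(\tfrac12+2z\big)C\theta. \tag{6.5}$$

This identification can be checked independently. In [8], with $\alpha=0$, the endpoint on the first brane read off from $X$ is $(\frac12-2z)C\theta$, whereas that read off from $Y$ is $(\frac34-z)C\theta$. The difference, $-d/2$, was left unexplained.

In our solution it comes from the last term of (6.3), which is $-\frac23\beta d\,u^2\tau_3$ near the brane. At leading order in $1/r$, the state attached to this brane is $u^{1/2}e^{-ru}$ times the spinor with $\sigma\cdot\hat x=\tau\cdot\hat x=1$. In this state $u^2$ has mean value $3/2r^2$. The term therefore adds $-\beta d\,\hat x_3/r^2$ to the Coulomb potential $2\beta/r$, which shifts its center by exactly $-d/2$.

The meaning of $z$ now follows from (6.3). For $d\ne0$ and $\beta\neq0$, the two eigenvalues of $p(s)$ are distinct except at the outer branes. They enclose a face in the $(X,Y)$ plane, whose width at $Y=0$ is
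$$4|\beta|C\,\big|\coth\eta-1/\eta\big|. \tag{6.6}$$
As $|d|\to\infty$, the two curves converge uniformly to
$$X=-\tfrac43\beta C+\alpha Y\qquad\text{and}\qquad X=\tfrac83\beta C+\alpha Y-4\beta|Y|.$$
These are the three sides of the triangle spanned by the D3-branes.

A single 1/2 BPS dyon along one side has mass $2\pi(\delta Y+\delta X^2/\delta Y)$. The three masses add up to
$$2\pi C\big[2(1+\alpha^2)+1+(\alpha+4\beta)^2+1+(\alpha-4\beta)^2\big],$$
which equals $E$ in (6.4). The junction of [8, 9] is therefore bound only at threshold, and $z$ is a flat direction along which it separates into three dyons.

Moduli which open a face are expected from string theory [19], and have been discussed in the abelian low-energy theory [20]. Eqs. (6.2) and (6.3) realize one in an exact solution of the full theory.

### 6.3 Simultaneous diagonalization

Let $n$ be the Fock number, defined by $x_1^2+x_2^2=\theta(2n+1)$. The operator $j=n-(\sigma_3+\tau_3)/2$ commutes with $\Delta$, $p$ and $s$. For each $j\ge1$, the equation $\Delta^\dagger v=0$ is the four-component system
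$$v'=\sigma\cdot(T-x)\,v,\qquad v(0+)-v(0-)=\lambda v_0,$$
where $v_0$ is the extra component of $V$.

At each pole, three solutions behave as $u^{1/2}$, and the fourth behaves as $u^{-3/2}$ and is not normalizable. There are thus $3+3+1$ amplitudes and four matching conditions. The conditions are independent because $\Delta$ is injective, so the kernel has dimension three. The sectors $j=0$ and $j=-1$ likewise have dimensions two and one. These are the multiplicities of $\mathcal F\otimes\mathbb C^3$ with $\mathbb C^3$ of spin one.

Hence $X$ and $Y$ are direct sums of finite matrices $X_j(x_3)$ and $Y_j(x_3)$. For $j\geq1$, put $\rho_j=(x_3^2+2\theta j)^{1/2}$. We shall show that there is an orthonormal basis in which
$$X_j\text{ and }Y_j\text{ are both diagonal up to }O(e^{-c\rho_j}),\qquad c>0. \tag{6.7}$$

In the $j$-th sector, $\sigma\cdot x$ has two positive and two negative eigenvalues, all of modulus at least $\rho_j$. Cut the interval at $s=\pm C/2$, and look for a solution on each of the three pieces. At a cut which is the right end of the piece, we require $v$ to lie in the positive subspace of $\sigma\cdot x$. At a cut which is the left end, we require it to lie in the negative subspace. The outer pieces have three solutions and two conditions, and the middle piece has five solutions and four conditions. Each piece therefore carries a normalized solution.

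Put $\gamma=v^\dagger\sigma\cdot x\,v$. Away from the branes, and for large $\rho_j$,
$$\gamma'\le-|\sigma\cdot x\,v|^2\le-\rho_j|\gamma|.$$
Together with the sign imposed at the cut, this shows that $|\gamma|$ decays exponentially towards the cut. So does the integral of $|v|^2$ over the remaining part of the piece.

Smoothly cutting off the three solutions gives unit vectors $v_a$ with disjoint supports and $\Delta^\dagger v_a=O(e^{-c\rho_j})$. Since $1-P=\Delta G\Delta^\dagger$, they span the kernel up to errors of the same order. The operators $p$ and $s$ act by multiplication and have no matrix elements between different $v_a$. This proves (6.7).

## 7 Summary and discussion

We have solved the 1/4 BPS equations of non-commutative $U(N)$ super Yang-Mills theory at finite $\theta$, over arbitrary Nahm data. The sum rule (4.10) shows that the charges and the mass are those of the commutative dyon, and that the junction is tilted exactly as force balance predicts. For the $U(3)$ junction, we have identified $z$ as the size of an internal face and shown that the two scalars are asymptotically diagonal together.

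Some limitations should be noted. We assumed that $Y$ alone breaks the gauge symmetry maximally. We neither proved nor used that every non-commutative monopole arises from Nahm data, or that the $\psi(s)$ exhaust the zero modes. The fields are expressed through the solutions of a linear ordinary differential equation. The comparison with [8] was made through the charges and the asymptotic geometry, and we have not expanded the fields to recover the first-order profile functions.

It would be interesting to quantize the flat direction (6.2) and determine whether it supports a bound state at threshold.

## Appendix: Large-distance estimates

Embed all the $\mathbb C^{k_a}$ in one fixed space, compatibly with the continuing blocks. Extend functions by zero to a circle longer than $Y_N-Y_1$, and put
$$\rho^2=x_ix_i,\qquad \mathcal K^2=-\partial_s^2+\rho^2,\qquad Q_0=\partial_s-\sigma\cdot x.$$
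Then $\langle\mathcal K^{-n}\rangle<\infty$ for $n>4$. Moreover $Q_0^\dagger Q_0=Q_0Q_0^\dagger=\mathcal K^2-\theta\sigma_3$, so $Q_0^\dagger Q_0+2\theta$ is comparable with $\mathcal K^2$ and commutes with it.

**Proof of (c).** Let $h$ be Lipschitz with zero boundary values, so that $T_ih$ is bounded. For $v\in\ker\Delta^\dagger$ and a smooth test function $f$, the relation $(\Delta hf,v)=0$ reads
$$(Q_0f,\ hb^\dagger v)=-\big((h'+\sigma\cdot T\,h)f,\ b^\dagger v\big)-\sum_{\rm (ii)}\big(\lambda_a^\dagger h(Y_a)f(Y_a),\ v_a\big). \tag{A.1}$$
Here $v_a$ are the extra components of $v$. By the Sobolev inequality in $s$, the right-hand side is at most $c\,\|\mathcal K^{3/4}f\|\,\|v\|$. Hence $\mathcal K^{1/4}hb^\dagger P$ is bounded, and so $PhP$ vanishes at infinity. This property is preserved under uniform limits, which covers a general $h$.

**Proof of (a).** Let $h$ be smooth and supported in the interior of an interval, and let $\tilde h$ be a similar cutoff equal to 1 on its support. Eq. (A.1) now has no point terms, and it gives
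$$\|\mathcal K^{n+1}hb^\dagger v\|\le c_n\|\mathcal K^n\tilde hb^\dagger v\|.$$
By induction, $Pbw\mathcal K^n$ is bounded for every $n$.

To treat $\psi$, write $S=\mathcal K^2+R$ inside the interval, where $R=T_iT_i-2x_iT_i$. We count $\partial_s$ and $x_i$ as having order one, so that $R$ has order one. Choose interior cutoffs $\chi_1$ and $\chi_2$, with $\chi_1=1$ near the support of $w$ and $\chi_2=1$ on the support of $\chi_1$. Define
$$G_M=\mathcal K^{-2}\sum_{n=0}^{M}\big(-\chi_2R\,\mathcal K^{-2}\big)^n.$$
Then $S\chi_1G_Mw=w+E_M$, with $E_M$ of order $-M-1$. The term containing $[S,\chi_1]$ has arbitrarily negative order, because it is supported away from $w$ and each commutator with $s$ lowers the order by one. Thus
$$Gw=\chi_1G_Mw-GE_M. \tag{A.2}$$
Multiplying by $Pb$ and taking $M$ large shows that $\psi w\mathcal K^n$ is bounded for every $n$. The derivatives are treated in the same way, using (3.5). Since $\langle\mathcal K^{-5}\rangle<\infty$, statement (a) follows.

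**Proof of (b).** By (A.2), in the interior we have $G=\mathcal K^{-2}+2x_iT_i\,\mathcal K^{-4}$ up to order $-4$. Integrating over the momentum conjugate to $s$ gives
$$G(s,s)=\frac1{2\rho}+\frac{x_iT_i}{2\rho^3}+O(\rho^{-3}),$$
where the remainder is bounded after multiplication by $\rho^3$. The Weyl symbols of the first two terms are $1/2r$ and $x_iT_i/2r^3$, up to $O(r^{-3})$.

To obtain (3.8), insert a smooth radial cutoff at radius $r_0$ and move the Laplacian onto it. The resulting weight is supported at $r\sim r_0$ and has size at most $O(1/r_0)$. The remainder then contributes $O(1/r_0)$, and the two explicit terms give the stated values as $r_0\to\infty$.
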